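\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pj}{\mathbb{P}^1}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FP}{\overline{\mathbb{F}}_P}
\newcommand{\ZL}{\mathcal{Z}_\Lambda}

\begin{document}

\title[Zheng's Conjecture in Almost All Degrees]{Non-Emptiness of Hurwitz Spaces with Many Branch Points: Zheng's Conjecture in Almost All Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zheng conjectured that in degree $d\neq 4$ the Riemann--Hurwitz formula is the only obstruction to the existence of a cover of the sphere with prescribed ramification, once there are more than $d/p+1$ branch points, where $p$ is the least prime factor of $d$. We prove this with the bound $\max(d/p+1,Cd^{1-c})$ for absolute constants $c,C>0$, in every degree $d\ne4$ and every genus. The conjecture, which is sharp, follows for all but $O(x/\log x)$ of the degrees up to $x$. We also introduce a model of the Hurwitz space in mixed characteristic whose inseparable locus is small. It yields rational functions with three prescribed fibers in further degrees, both in characteristic $0$ and in a characteristic dividing the degree.
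\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Hurwitz space of covers of $\Pj$ can be empty even though its ramification profiles satisfy the Riemann--Hurwitz formula. Deciding when this happens is the Hurwitz existence problem. It is open over $\C$, and still less is known when the characteristic divides the degree.

Covers of prime degree are by now well understood at that prime. Brezner and Temkin \cite{BT} determined which degenerate covers lift, and Hippold \cite{Hip} organized the lifting data into proper logarithmic Hurwitz spaces. Using the lifting theorem of Wewers \cite{Wew}, Song, Wen and Zhang \cite{SWZ} recently proved the conjecture of Edmonds, Kulkarni and Stong \cite{EKS}: in prime degree, the Riemann--Hurwitz formula is the only obstruction.

In composite degree there are further obstructions, and Zheng \cite{Zhe} predicted how many branch points they can involve. Call a list of $n$ non-trivial partitions of $d$ \emph{compatible} if it satisfies the Riemann--Hurwitz formula for some genus $g\ge0$, and \emph{realizable} if it is the list of ramification profiles of a connected cover of $\Pj_\C$. Let $p$ be the least prime factor of $d\neq 4$. Zheng's conjecture says that a compatible list with $n>d/p+1$ is realizable. For $d=p$ this is the prime degree theorem, and for composite $d$ the bound cannot be lowered, see Section~\ref{sec:example}. In genus $0$, Bara\'nski \cite{Bar} proved realizability for $n\ge d$, and Wei \cite{Wei} proved it when one partition has at most $n-2$ parts. Our main result is the following.

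\begin{theorem*}
There are absolute constants $c,C>0$ with the following property. Let $d\ge2$, $d\neq4$, and let $p$ be the least prime factor of $d$. Then every compatible list of
\[
n>\max\left(\frac dp+1,\;Cd^{1-c}\right)
\]
non-trivial partitions of $d$ is realizable. In particular, Zheng's conjecture holds whenever $p\le d^c/C$, hence for all but $O(x/\log x)$ of the degrees $d\le x$.
\end{theorem*}

The proof detaches small cyclic, dihedral and Platonic covers until the remaining degree is prime. The bound $d/p+1$ is exactly what is needed to remove the congruence obstructions to reaching a prime.

Our second result treats lists made of three arbitrary partitions and $s$ simple branch points in genus $0$. The extremal examples for Zheng's conjecture have this shape. The result involves no unspecified constants and applies to many degrees without small prime factors. A \emph{$D$-quotient} of a partition is obtained by grouping its parts into blocks whose sums are divisible by $D$, and dividing these sums by $D$.

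\begin{theorem*}
Let $P$ be a prime and $d=P^rm$ with $r\ge1$ and $m<P$. Let $\Lambda$ be a triple of partitions of $d$ with $d+2+s$ parts in total. Suppose that some $P^r$-quotients of the three partitions are the profiles over $0,1,\infty$ of a complex rational function of degree $m$.
\begin{enumerate}
\item If $s\ge 2d/P-2$, then $\Lambda$ is the triple of profiles over $0,1,\infty$ of a complex rational function.
\item If $s\ge 2d/P-1$, then $\Lambda$ is also the triple of profiles of a separable rational function over $\FP$.
\end{enumerate}
\end{theorem*}

The bound in (2) is sharp. As a consequence, Zheng's bound holds for lists of this shape in every degree $pP^r$ with $P>2p$, and the three profiles then occur in characteristic $P$ as well. The idea of lifting from an inseparable map at a prime dividing the degree is taken from \cite{BT,Hip,SWZ}. There the inseparable components carry differential forms, so that they contribute components of full dimension to the special fiber. We discard the forms. The inseparable locus then becomes small, and a dimension count replaces the lifting theorem.

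We do not prove Zheng's conjecture in all degrees. For composite $d$ with $p>d^c/C$ we obtain only the bound $Cd^{1-c}$ and the cases covered by the second theorem. We also have not computed $c$ and $C$. The main theorem depends on the preprints \cite{SWZ} and \cite{Wei}.

\subsection{Outline}
Section~\ref{sec:prelim} fixes notation and states the results that we quote. In Section~\ref{sec:space} we construct the moduli space $\ZL$ and prove the second theorem. Section~\ref{sec:operations} develops three operations that simplify branch data, and Section~\ref{sec:main} combines them to prove the main theorem. Section~\ref{sec:example} discusses sharpness and works through degree $21$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Branch Data}
For a partition $\lambda$ of $d$, let $\ell(\lambda)$ be its number of parts and $v(\lambda)=d-\ell(\lambda)$ its \emph{defect}. The defect of a permutation is that of its cycle type. Exponents denote repeated parts, and $(1^d)$ is the \emph{trivial} partition.

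\begin{definition}
A \emph{datum} of degree $d$ is a finite list of partitions of $d$. It is \emph{compatible of genus $g$} if its total defect $V$ equals $2d-2+2g$ for an integer $g\ge0$. It is \emph{realizable} if there are permutations in $S_d$ of the given cycle types that have product $1$ and generate a transitive group.
\end{definition}

By Riemann's existence theorem, this agrees with the notion in the introduction. Realizability depends neither on the order of the list nor on its trivial members. We will use the following standard facts about permutations $\alpha,\beta$:
\begin{enumerate}
\item $\alpha$ moves at most $2v(\alpha)$ letters.
\item $|v(\alpha)-v(\beta)|\le v(\alpha\beta)\le v(\alpha)+v(\beta)$, and these three numbers have the same parity.
\item Suppose the letters moved by $\beta$ lie in distinct cycles of $\alpha$. Then $\alpha\beta$ arises from $\alpha$ by joining, for each cycle of $\beta$, the cycles of $\alpha$ that it meets. In this case $v(\alpha\beta)=v(\alpha)+v(\beta)$.
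\end{enumerate}

To \emph{merge} two members of a datum means to choose permutations $\alpha,\beta$ of these types and to replace the two members by the type of $\alpha\beta$. If the merged datum is realizable, so is the original one: replace the corresponding permutation by suitable simultaneous conjugates of $\alpha$ and $\beta$. We call this \emph{undoing} the merge.

\subsection{Known Realizability Results}

\begin{theorem}[{\cite[Theorem 1.1]{SWZ}}]\label{thm:prime}
Every compatible datum of prime degree is realizable.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{Wei}}]\label{thm:wei}
A compatible datum of genus $0$ with $n$ non-trivial members is realizable if one of its members has at most $n-2$ parts.
\end{theorem}

\begin{theorem}\label{thm:eks}
Let $\mathcal D$ be a compatible datum of degree $d\ge3$ without trivial members, and let $\lambda,\mu$ be two of its members.
\begin{enumerate}
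\item If $v(\lambda)+v(\mu)\le d-1$, they can be merged to a partition of defect $v(\lambda)+v(\mu)$.
\item If $v(\lambda)+v(\mu)\ge d-1$ and the other members have total defect at least $d-1$, they can be merged to a partition with at most two parts, in such a way that the new datum is compatible.
\item If $\mathcal D$ contains $(d)$, it is realizable.
\item If $d\neq4$ and $\mathcal D$ has at least five members, one of which has two parts, it is realizable.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (1) and (3) are \cite[Lemma 4.2, Proposition 5.2]{EKS}. Part (2) is \cite[Proposition 2.6]{BP}, and (4) is contained in the classification \cite[Theorem 3.1]{BP}.
\end{proof}

\subsection{Primes in Short Progressions}
We need the following short interval form of Linnik's theorem. It follows from \cite[Theorem 7]{Gal}, including the refinement given there for an exceptional zero.

\begin{theorem}\label{thm:primes}
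There is $c_0\in(0,1)$ such that for all sufficiently large $x$, all $1\le k\le x^{c_0}$ and all $a$ coprime to $k$, the interval $[x-x^{1-c_0},x]$ contains a prime congruent to $a$ modulo $k$.
\end{theorem}

\section{The Moduli Space $\ZL$}\label{sec:space}

In this section $\Lambda=(\lambda_1,\lambda_2,\lambda_3)$ is a triple of partitions of $d$, with parts $\lambda_{ij}$. Trivial partitions are allowed. The \emph{excess} of $\Lambda$ is
\[
s=\ell(\lambda_1)+\ell(\lambda_2)+\ell(\lambda_3)-d-2 .
\]
We say that $\Lambda$ \emph{occurs} over an algebraically closed field $K$ if some separable $f\in K(X)$ of degree $d$ has profiles $\lambda_1,\lambda_2,\lambda_3$ over $0,1,\infty$. Over $\C$ this is equivalent to the condition that $s\ge0$ and that $\Lambda$ together with $s$ copies of $(2,1^{d-2})$ is realizable. Indeed, the other local monodromies of $f$ have total defect $s$ and can be factored into $s$ transpositions.

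\subsection{Definition and Dimension}

\begin{definition}
Consider variables $a_{ij}$, one for each part of $\Lambda$, and variables $u_1,u_2$. Put $u_3=1$ and
\[
F_i=u_i\prod_j(X-a_{ij})^{\lambda_{ij}} .
\]
Let $U$ be the open subscheme of affine space over $\Z$ on which $u_1$, $u_2$ and all $a_{ij}-a_{i'j'}$ with $i\neq i'$ are invertible. We define $\ZL\subseteq U$ by the identity $F_1+F_2=F_3$. A geometric point of $\ZL$ is \emph{separable} if $f=F_1/F_3$ is separable.
\end{definition}

At every geometric point the $F_i$ are pairwise coprime. So $f$ has degree $d$, and its fibers over $0,1,\infty$ are the zero divisors of $F_1,F_2,F_3$. The scheme $U$ is smooth over $\Z$ of relative dimension $d+s+4$, and $\ZL$ is cut out by $d+1$ equations. Hence every irreducible component of a fiber of $\ZL$ has dimension at least $s+3$.

The next lemma is the infinitesimal version of the Wronskian argument of Mason and Stothers.

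\begin{lemma}\label{lem:tangent}
At a separable $K$-point, the tangent space of $\ZL\otimes K$ has dimension at most $s+3$.
\end{lemma}

\begin{proof}
Let $E\subset K$ be the set of values $a_{ij}$ for which $\lambda_{ij}\neq0$ in $K$, and put
\[
Q=F_1F_2F_3\Big/\prod_{x\in E}(X-x).
\]
A tangent vector gives polynomials $\dot F_i$ of degree at most $d$ with $\dot F_1+\dot F_2=\dot F_3$ and
\[
\frac{\dot F_i}{F_i}=\frac{\dot u_i}{u_i}-\sum_j\frac{\lambda_{ij}\dot a_{ij}}{X-a_{ij}} .
\]
These quotients have at most simple poles, all lying in $E$. Therefore
\[
\Omega=\dot F_1F_3-F_1\dot F_3=F_2\dot F_3-\dot F_2F_3
\]
is divisible by $Q$. For the same reason $Q$ divides $F_1'F_3-F_1F_3'$, which is non-zero by separability. So $\deg Q=3d-\#E\le 2d$. As $\deg\Omega\le2d$, the linear map sending a tangent vector to $\Omega$ has rank at most $\#E-d+1$.

Suppose that $\Omega=0$. Then the three quotients $\dot F_i/F_i$ agree. They have no common pole and the third vanishes at infinity, so they are all zero. This means that $\dot u_1=\dot u_2=0$ and that $\sum_{a_{ij}=x}\lambda_{ij}\dot a_{ij}=0$ for each $x\in E$. The latter are $\#E$ independent conditions, so the kernel has dimension at most $d+2+s-\#E$. Adding the two bounds gives $s+3$.
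\end{proof}

\begin{corollary}\label{cor:occurs}
If $\ZL$ has a separable $K$-point, then $\Lambda$ occurs over $K$.
\end{corollary}

\begin{proof}
The separable locus is open in $\ZL\otimes K$, so it has dimension at least $s+3$. For $j\neq j'$, the subscheme $a_{ij}=a_{ij'}$ is the scheme attached to the triple in which these two parts are added. That triple has excess $s-1$, so its separable locus has dimension at most $s+2$ by Lemma~\ref{lem:tangent}. Hence there is a separable point at which all $a_{ij}$ are distinct.
\end{proof}

\begin{lemma}\label{lem:insep}
The inseparable locus of $\ZL\otimes\FP$ has dimension at most $2d/P+1$.
\end{lemma}

\begin{proof}
At an inseparable point, the coprime polynomials $F_1$ and $F_3$ are polynomials in $X^P$, and $F_3$ is monic. Such pairs depend on $2d/P+1$ parameters. Each pair comes from finitely many points of $\ZL$.
\end{proof}

\subsection{Lifting from the Inseparable Locus}

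By a $D$-quotient of $\Lambda$ we mean a triple consisting of a $D$-quotient of each $\lambda_i$.

\begin{theorem}\label{thm:descent}
Let $P$ be a prime and $d=P^rm$ with $r\ge1$ and $m<P$. Suppose that some $P^r$-quotient of $\Lambda$ occurs over $\C$. If $s\ge2d/P-2$, then $\Lambda$ occurs over $\C$. If $s\ge2d/P-1$, then $\Lambda$ also occurs over $\FP$.
\end{theorem}

\begin{proof}
The monodromy group of a cover of degree $m$ has order prime to $P$. By Grothendieck's description of the prime-to-$P$ fundamental group \cite[Exp.~XIII, Corollaire 2.12]{SGA1}, the quotient triple therefore occurs over $\FP$. Choose a coordinate on the source for which $\infty$ lies in none of the three fibers. We obtain an identity
\[
w_1G_1+w_2G_2=G_3,\qquad G_i=\prod_B(X-y_B)^{m_B},
\]
where $B$ runs through the blocks of $\lambda_i$, the block $B$ has sum $P^rm_B$, all $y_B$ are distinct, and $w_1w_2\neq0$. Raise this identity to the power $P^r$. The result is a point $z\in\ZL(\FP)$, with $u_i=w_i^{P^r}$ and $a_{ij}=y_B$ for $j\in B$.

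Let $W$ be the ring of Witt vectors of $\FP$, and let $R$ be the local ring of $\ZL\otimes W$ at $z$. Counting equations gives $\dim R\ge s+4$. If $s\ge2d/P-2$, then Lemmas~\ref{lem:tangent} and~\ref{lem:insep} give $\dim R/PR\le s+3$. So $P$ is not nilpotent in $R$, and $\ZL$ has a point in characteristic $0$. Being of finite type over $\Z$, it has a complex point, and Corollary~\ref{cor:occurs} applies.

If $s\ge2d/P-1$, the inseparable locus has dimension at most $s+2$. The fiber $\ZL\otimes\FP$ contains $z$, so it has dimension at least $s+3$. It thus has a separable point, and Corollary~\ref{cor:occurs} applies again.
\end{proof}

\begin{remark}
For $m=1$ the hypothesis on the quotient is automatic. The second bound is sharp for every $d=P^rm$. Indeed, let $\lambda_1=\lambda_2$ consist of $d/P$ parts equal to $P$, and let $\lambda_3$ be trivial. This triple has excess $2d/P-2$, and its quotient $((m),(m),(1^m))$ occurs over $\C$. In characteristic $P$, any function with these zeros and poles is inseparable.
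\end{remark}

For $m\ge2$ with least prime factor $p$, let $Z(m)$ be the statement that every triple of partitions of $m$ with excess at least $m/p-1$ occurs over $\C$. A triple with a trivial member always occurs, as we may prescribe two fibers freely and then rescale the function. So $Z(m)$ is Zheng's bound for three partitions and simple branch points in genus $0$. It holds for prime $m$ by Theorem~\ref{thm:prime}.

\begin{corollary}\label{cor:descent}
Let $m\ge2$ have least prime factor $p$, let $P>\max(m,2p)$ be prime, and let $d=P^rm$ with $r\ge1$. Then $Z(m)$ implies $Z(d)$, and the triples in $Z(d)$ then occur over $\FP$ as well. In particular, this holds unconditionally for $d=pP^r$ with $P>2p$.
\end{corollary}

\begin{proof}
Put $D=P^r$. Any $D$ integers contain a non-empty subfamily with sum divisible by $D$. Removing such subfamilies repeatedly, we split each $\lambda_i$ into blocks of at most $D$ parts with sums divisible by $D$. If $s\ge d/p-1$, the total number of blocks is at least
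\[
\frac{d+2+s}{D}>m+\frac mp .
\]
So the quotient has excess at least $m/p-1$, and it occurs by $Z(m)$. Since $s\ge d/p-1\ge 2d/P-1$, both parts of Theorem~\ref{thm:descent} apply.
\end{proof}

\section{Operations on Branch Data}\label{sec:operations}

We return to arbitrary data over $\C$. The constructions below join cycles by transpositions, in the manner of \cite{EKS}.

\subsection{Splitting a Datum in Half}

\begin{lemma}\label{lem:half}
Let $\mathcal D$ be a compatible datum of degree $d\ne4$ and genus $g$, consisting of $n\ge8$ non-trivial partitions. If some sublist has total defect in $[d-1,\,d-1+2g]$, then $\mathcal D$ is realizable. In particular, $\mathcal D$ is realizable if $V\ge3d$.
\end{lemma}

\begin{proof}
The case $d=2$ is clear. The complementary sublist has its total defect in the same interval, so we may assume that our sublist has at most $n/2$ members. Merge its members one after another by Theorem~\ref{thm:eks}(1), as long as the defect stays at most $d-1$. If we reach $d-1$, we apply Theorem~\ref{thm:eks}(3). Otherwise we arrive at two members to which Theorem~\ref{thm:eks}(2) applies. The resulting compatible datum has at least $n/2+1\ge5$ members, one of which has at most two parts. It is realizable by Theorem~\ref{thm:eks}(3) or (4).

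For the last assertion, note that the first partial sum of the defects that is at least $d-1$ is at most $2d-3$. If $V\ge3d$, this is less than $d-1+2g$.
\end{proof}

\begin{lemma}\label{lem:sums}
Let $g\ge0$ be an integer, and let $b_1,\dots,b_N$ be positive integers with sum $T<2N+2g$. For every integer $y\in[0,T]$, some subfamily has its sum in $[y,y+2g]$.
\end{lemma}

\begin{proof}
Order the $b_j$ increasingly. If $b_j\ge2g+j+1$ for some $j$, then
\[
T\ge(j-1)+(N-j+1)(2g+j+1)\ge2g+2N+(j-1)(N-j),
\]
which is impossible. Hence $b_j\le2g+1+b_1+\dots+b_{j-1}$ for all $j$. By induction on $j$, consecutive subfamily sums of $b_1,\dots,b_j$ differ by at most $2g+1$.
\end{proof}

\subsection{Removing a Sheet}

\begin{lemma}\label{lem:sheet}
Let $\mathcal D$ be a datum of degree $d$ in which at most six members have no part equal to $1$. Let eight other non-trivial members of defect at most $w$ be given. Then there is a datum $\mathcal D'$ of degree $d-1$ whose realizability implies that of $\mathcal D$, and whose total defect $V'$ satisfies
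\[
V-14w\le V'\le V,\qquad V'\equiv V \pmod 2 .
\]
Every member of $\mathcal D$ not mentioned above appears in $\mathcal D'$ with one part $1$ deleted.
\end{lemma}

\begin{proof}
Two non-trivial partitions can be merged using permutations $\alpha,\beta$ such that $\alpha\beta$ fixes a letter moved by $\alpha$: let one send $x$ to $y$ and the other send $y$ to $x$. If one of the two has defect at most $w$, the total defect drops by an even number that is at most $2w$.

In this way, merge each member without a part $1$ with one of the eight given members, and merge two further given members with each other. Now all members have a part $1$, and we delete one from each to get $\mathcal D'$.

Given a realization of $\mathcal D'$, add a letter fixed by all permutations and undo the merges. In the last merge we choose the conjugation so that the new letter is moved by $\alpha$. The resulting group is transitive.
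\end{proof}

\subsection{Removing a Piece}

\begin{definition}
A \emph{piece} of degree $m$ is a triple $(\pi_1,\pi_2,\pi_3)$ in $S_m$ with product $1$ and total defect $2m-2$ that generates a transitive group, together with one cycle of one $\pi_i$, called the \emph{root}. It \emph{fits} into partitions $\lambda_1,\lambda_2,\lambda_3$ if, for each $i$, the lengths of the cycles of $\pi_i$ other than the root form a sub-multiset of $\lambda_i$.
\end{definition}

We will use the following pieces. Braid moves allow us to put their three types in any order.
\begin{enumerate}
\item The \emph{star} $S_k$ of degree $k$ comes from $X^k$. Its types are $(1^k),(k),(k)$, and the root is one of the last two cycles.
\item The \emph{polygon} $R_k$ of degree $2k$ comes from $X^k+X^{-k}$. Its types are $(2^k),(2^k),(k,k)$, and the root belongs to the last.
\item The \emph{Platonic pieces} of degrees $12$, $24$ and $60$ are the Galois covers with ramification indices $(2,3,3)$, $(2,3,4)$ and $(2,3,5)$. Their root is arbitrary.
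\end{enumerate}

\begin{lemma}\label{lem:piece}
Let $\mathcal D$ be a compatible datum of degree $d$ with members $\lambda_1,\lambda_2,\lambda_3$ and further non-trivial members $\rho_0,\dots,\rho_m$ of defect at most $w$. Assume that:
\begin{enumerate}
\item a piece of degree $m$ fits into $\lambda_1,\lambda_2,\lambda_3$;
\item each $\lambda_i$ has at least $5wm$ parts;
\item every member other than the $\lambda_i$ has at least $m$ parts equal to $1$.
\end{enumerate}
Then there is a compatible datum $\mathcal D'$ of degree $d-m$ whose realizability implies that of $\mathcal D$. It arises by omitting the $\rho_j$, replacing each $\lambda_i$ by a partition that retains all but at most $5wm$ of its parts, and deleting $m$ parts $1$ from each remaining member.
\end{lemma}

\begin{proof}
We may assume that the root belongs to $\pi_3$. Let $t\le m$ be its length. Set aside the parts of $\lambda_3$ that the piece requires, and call one further part \emph{long}.

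Merge $\rho_1,\dots,\rho_m$ into $\lambda_3$ in turn. Each time, place the at most $2w$ moved letters in distinct cycles that were not set aside, one of them in the long cycle. Each merge preserves the total defect, enlarges the long part, and lowers the number of parts by at most $w$. So at least $5wm-m-wm\ge2w$ cycles remain available throughout. At the end the long part has size $L>t$.

Let $\beta$ be a permutation of $d-m$ letters whose type arises from the merged partition by deleting the parts set aside and replacing $L$ by $L-t$. Let $y$ be a letter of this cycle of length $L-t$. Choose a part $k\ge2$ of $\rho_0$. Let $\eta$ be a permutation of the same letters whose type arises from $\rho_0$ by deleting $m-1$ parts $1$ and replacing $k$ by $k-1$. We choose $\eta$ so that $y$ lies in this cycle of length $k-1$, and so that the set consisting of $y$ and the letters moved by $\eta$ meets each cycle of $\beta$ at most once.

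Define $\mathcal D'$ as follows. Its first two members are $\lambda_1,\lambda_2$ without the parts of the piece. Its third member is the type of $\beta\eta$. The other members are as in the statement. At most $m+2w(m+1)\le5wm$ parts of each $\lambda_i$ have been affected. Since $v(\beta\eta)=v(\beta)+v(\eta)$, the total defect of $\mathcal D'$ is
\[
V-(2m-2)-2=V-2m,
\]
so $\mathcal D'$ is compatible.

Suppose that $\mathcal D'$ is realizable. After conjugating and undoing the last merge, we have a transitive tuple $(\sigma_1,\sigma_2,\beta,\eta,\dots)$ with product $1$. Take its disjoint union with $(\pi_1,\pi_2,\pi_3,1,\dots,1)$ on $m$ new letters. Let $\tau$ be the transposition of $y$ and a letter of the root. Replace the adjacent entries $\beta\sqcup\pi_3$ and $\eta$ by $(\beta\sqcup\pi_3)\tau$ and $\tau\eta$. The product is unchanged. The first new entry has a cycle of length $L$ in place of those of lengths $L-t$ and $t$, and the second has type $\rho_0$.

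The new tuple generates a group that contains the product of these two entries. This product acts on the old letters as $\beta\eta$ and on the new letters as $\pi_3$. So the old letters lie in one orbit, and so do the new letters. The cycle of length $L$ meets both sets, so the group is transitive. Undoing the merges of $\rho_1,\dots,\rho_m$ realizes $\mathcal D$.
\end{proof}

\section{Realizability for Many Branch Points}\label{sec:main}

We now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $c=c_0/4$, with $c_0$ as in Theorem~\ref{thm:primes}. There is a constant $C$ such that every compatible datum of degree $d\neq4$ with $n>\max(d/p+1,Cd^{1-c})$ non-trivial members is realizable.
\end{theorem}

By Lemma~\ref{lem:half}, any bounded range of degrees can be covered by enlarging $C$. So it suffices to treat sufficiently large $d$, with $C=1$. For the rest of the section, suppose that $\mathcal D$ is a counterexample of large degree $d$ and genus $g$, without trivial members.

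Put $e=n-2$ and $q=d/e$. Since $d/p$ is an integer, $e\ge d/p$. Lemma~\ref{lem:half} gives $n\le V<3d$. Thus
\begin{equation}\label{eq:q}
\tfrac13<q\le\min(p,\,2d^c).
\end{equation}
Let $\lambda_1,\lambda_2,\lambda_3$ be three members of largest defect, and write $\ell_i=\ell(\lambda_i)$. Put $w=6q$, and call a member other than these three \emph{auxiliary} if its defect is at most $w$. Fewer than $3d/w=e/2$ members have larger defect, so there are at least $e/3$ auxiliary members.

\begin{lemma}\label{lem:genus}
We have $g<e/20$.
\end{lemma}

\begin{proof}
Suppose that $g\ge e/20$. By Theorem~\ref{thm:primes} there is a prime $d-r$ with $0\le r\le d^{1-c_0}$. By \eqref{eq:q} we have $8r<e/3$ and $14wr<e/10\le2g$ for large $d$.

Apply Lemma~\ref{lem:sheet} $r$ times, each time with eight new auxiliary members. This is possible because the degree stays above $0.9d$ and the total defect stays below $3d$. A partition without a part $1$ has defect at least half of the degree, so there are never more than six such members. The final datum has prime degree and even total defect at least $2d-2$. It is realizable by Theorem~\ref{thm:prime}, and hence so is $\mathcal D$, a contradiction.
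\end{proof}

Let $s\ge e-1$ be the total defect of the $e-1$ members other than the $\lambda_i$. Compatibility and Lemma~\ref{lem:genus} give
\begin{equation}\label{eq:length}
\ell_1+\ell_2+\ell_3=d+2+s-2g\ge d+0.9e .
\end{equation}

\begin{lemma}\label{lem:room}
Each $\ell_i$ exceeds $0.9e$. Every member other than the $\lambda_i$ has at least $0.45e$ parts equal to $1$.
\end{lemma}

\begin{proof}
Two auxiliary members can be merged so that the total defect drops by exactly $2$. To see this, let their sets of moved letters have only $x$ and $y$ in common, and let the cycles through these letters be
\[
(x\;y\;x_1\dots x_{a-2})\qquad\text{and}\qquad(y\;x\;y_1\dots y_{b-2}).
\]
The product of these two cycles consists of a fixed point and a cycle of length $a+b-3$. Merging $g$ disjoint pairs in this way, we get a compatible datum of genus $0$ that contains the $\lambda_i$ and has at least $n-2g>0.9e+2$ non-trivial members. It is not realizable, so Theorem~\ref{thm:wei} gives the first claim.

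If $v$ is the defect of a member other than the $\lambda_i$, then $4v+(e-2)\le2d-2+2g$. That member has at least $d-2v\ge e/2-g\ge0.45e$ parts equal to $1$.
\end{proof}

Put $H=d/(10^4q^2)$. Call a positive integer $k\le100q$ \emph{frequent} in $\lambda_i$ if it occurs at least $H$ times as a part. There are at most $100qH=e/100$ parts of size at most $100q$ whose size is not frequent, and at most $e/100$ parts of larger size. By Lemma~\ref{lem:room}, each $\lambda_i$ therefore has a least frequent size $a_i$, and
\begin{equation}\label{eq:ai}
\ell_i\le\frac d{a_i}+\frac e{100}.
\end{equation}
Renumber so that $a_1\le a_2\le a_3$. Combining \eqref{eq:ai} with Lemma~\ref{lem:room} and with \eqref{eq:length}, we find
\begin{equation}\label{eq:spherical}
a_i<1.2q,\qquad \frac1{a_1}+\frac1{a_2}+\frac1{a_3}\ge1+\frac{0.87}q .
\end{equation}
In particular $a_i<2p$. So each $a_i$ is either coprime to $d$ or a prime dividing $d$.

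The next lemma is the only place where the exact value of Zheng's bound matters.

\begin{lemma}\label{lem:congruence}
There are a piece $\Pi$ of degree $k\le\max(60,2.4q)$ and an integer $h$ with $0\le h\le2q$ such that:
\begin{enumerate}
\item in the $i$-th permutation of $\Pi$, all cycles other than the root have length $a_i$;
\item $h=0$, or some piece of degree $h$ fits into $\lambda_1,\lambda_2,\lambda_3$;
\item $d-h$ is coprime to $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:spherical} there are three cases.

\smallskip\noindent\underline{The case $a_1=1$.}
Take $\Pi=S_{a_2}$, with its root in the third position. If $a_2$ is coprime to $d$, take $h=0$. Otherwise $a_2$ is a prime dividing $d$.

We claim that $\lambda_2$ or $\lambda_3$ has a part $b<q$. If not, then $\ell_2,\ell_3\le e$. The $e$ members other than $\lambda_2,\lambda_3$ then have total defect
\[
\ell_2+\ell_3-2+2g<2e+2g .
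\]
By Lemma~\ref{lem:sums}, some of them have total defect in $[\ell_2-1,\,\ell_2-1+2g]$. Together with $\lambda_2$ they form a sublist as in Lemma~\ref{lem:half}, a contradiction.

Now the star $S_b$ fits, with its root in the position of the other one of $\lambda_2,\lambda_3$. As $0<b<p\le a_2$, the number $d-b$ is coprime to $a_2$. We take $h=b$.

\smallskip\noindent\underline{The case $a_1=a_2=2$.}
Take $\Pi=R_{a_3}$, so that $k=2a_3$. We claim that $\lambda_3$ has a part $b<q$. If not, then $\ell_3\le e$, and \eqref{eq:length} and \eqref{eq:ai} give
\[
s\le e+\frac e{50}-2+2g<2(e-1)+2g .
\]
Also $\ell_3-1\le e-1\le s$. By Lemma~\ref{lem:sums}, some of the $e-1$ members other than the $\lambda_i$ have total defect in $[\ell_3-1,\,\ell_3-1+2g]$. Adding $\lambda_3$ to them again contradicts Lemma~\ref{lem:half}.

Let $d$ be odd. If $a_3$ is coprime to $d$, take $h=0$. Otherwise $a_3$ is an odd prime dividing $d$. Then $R_b$ fits and $d-2b$ is coprime to $2a_3$, so we take $h=2b$.

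Let $d$ be even. Then $q\le2$, so $a_3=2$ by \eqref{eq:spherical}. The claim now applies to each of the three partitions, so each has a part $1$. Thus $S_1$ fits, and we take $h=1$.

\smallskip\noindent\underline{The case $(a_1,a_2)=(2,3)$ and $a_3\le5$.}
Take for $\Pi$ the corresponding Platonic piece. By \eqref{eq:spherical} we have $1/6\ge0.87/q$, so $p\ge q>5$. Hence $d$ is coprime to $k$, and we take $h=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\Pi$, $k$ and $h$ by Lemma~\ref{lem:congruence}. For large $d$ we have $k\le(d-h)^{c_0}$. So Theorem~\ref{thm:primes} provides an integer $j\ge0$ such that $d-h-jk$ is prime and
\[
T=h+jk\le2q+d^{1-c_0}.
\]
Apply Lemma~\ref{lem:piece} first to the piece of degree $h$, if $h>0$, and then $j$ times to $\Pi$. At each step we use new auxiliary members as the $\rho_i$.

Over the whole process we use at most $2T$ auxiliary members, affect at most $5wT=30qT$ parts of each $\lambda_i$, and delete at most $T$ parts $1$ from each other member. By \eqref{eq:q} and the choice of $c$, we have for large $d$
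\[
2T<e/3,\qquad 60qT<H .
\]
So auxiliary members never run out, and by Lemma~\ref{lem:room} neither do the parts equal to $1$. Moreover, each $\lambda_i$ keeps more than $30qT$ parts equal to $a_i$. Hence $\Pi$ always fits, and all hypotheses of Lemma~\ref{lem:piece} hold at every step.

We end with a compatible datum of prime degree $d-T$. It is realizable by Theorem~\ref{thm:prime}. Therefore $\mathcal D$ is realizable, a contradiction.
\end{proof}

\begin{corollary}
Zheng's conjecture holds for all but $O(x/\log x)$ of the degrees $d\le x$. For each prime $p$, it holds for all but finitely many degrees with least prime factor $p$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, the conjecture holds if $p\le d^c/C$. This gives the second claim. It also shows that a degree in $[\sqrt x,x]$ for which the conjecture fails has no prime factor below $x^{c/2}/C$. By Brun's sieve there are $O(x/\log x)$ such integers.
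\end{proof}

\section{Example: Rational Functions of Degree $21$}\label{sec:example}

We first recall why Zheng's bound cannot be improved; compare \cite{Wei}. Let $d=pe$ be composite. Consider
\[
(p^e),\quad(p^e),\quad(e+1,1^{d-e-1}),
\]
together with $e-2$ copies of $(2,1^{d-2})$. This datum is compatible of genus $0$ and has $d/p+1$ members. Suppose it is realized, and put the first two branch points at $0$ and $\infty$. The function is then a $p$-th power $\varphi^p$ with $\deg\varphi=e$. Away from its zeros and poles all local degrees are at most $e$, so the part $e+1$ cannot occur.

Now take $d=21$, so that $p=3$, $P=7$ and $m=3$. The triple above becomes
\[
\big((3^7),\;(3^7),\;(8,1^{13})\big),
\]
of excess $5$. It satisfies both inequalities in Theorem~\ref{thm:descent}. However, the only $7$-quotient of $(3^7)$ is $(3)$, and every $7$-quotient of $(8,1^{13})$ has at most two parts. So every quotient of the triple has negative excess, and the theorem does not apply. By Corollary~\ref{cor:descent}, all triples of degree $21$ with excess at least $6$ occur, both over $\C$ and over $\overline{\mathbb F}_7$. Thus $5$ is the largest excess of a triple of degree $21$ that does not occur over $\C$.

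Theorem~\ref{thm:descent} also reaches below Zheng's bound. The triple
\[
\Lambda=\big((2^{10},1),\;(3^7),\;(3^3,2^6)\big)
\]
has excess $4$. Split the first partition into the blocks $(2^7)$ and $(2^3,1)$, and the third into three blocks $(3,2,2)$. The resulting $7$-quotient is $((2,1),(3),(1,1,1))$, which occurs because its last member is trivial. The seventh power of a cubic function with these fibers gives a point of $\ZL$ in characteristic $7$. The special fiber has dimension at most $7$, while the local ring of $\ZL\otimes W$ at this point has dimension at least $8$. So the point lifts to characteristic $0$, and $\Lambda$ occurs over $\C$.

\end{document}
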